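\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}

\title[A recursion for arithmetic intersection numbers]{A recursion for arithmetic intersection numbers on self-products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wilms' formula for the arithmetic intersection numbers of tautological adelic line bundles on the powers of a curve over a number field. Both sides of the formula satisfy the same recursion, and a degree count reduces their equality to the curve and its square. This replaces the classification and enumeration of graphs in the original proof. The recursion also leads directly to the closed formula for the N\'eron--Tate heights of tautological cycles on the Jacobian.
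\end{abstract}
\maketitle

\section{Introduction}
Wilms \cite{Wil17} and de Jong \cite{dJo18} computed intersection products on powers of a curve by encoding them as graphs, and de Jong and van der Lugt \cite{dJvdL} developed a similar calculus for differential forms. In \cite{Wil19}, Wilms used graphs to determine all the intersection numbers of a natural family of adelic line bundles on these powers. The purpose of this note is to prove his theorem by a short induction instead.

Let $X$ be a smooth projective geometrically connected curve of genus $g\ge2$ over a number field $K$, with semistable reduction, and let $\alpha$ be a divisor of degree $1$ on $X$. We write $\hat\omega$, $\hat\alpha$ and $\hat\Delta$ for the canonical bundle, for $\mathcal O_X(\alpha)$ and for the diagonal bundle on $X^2$, equipped with Zhang's admissible adelic metrics \cite{Zha93}. The formulas involve three invariants. These are the self-intersection number $\hat\omega^2$, the height $h_{NT}(x_\alpha)=-\langle\hat x_\alpha,\hat x_\alpha\rangle$ of $x_\alpha=\alpha-\frac{\omega}{2g-2}$, and the invariant $\varphi(X)$ of \cite[Theorem~1.3.1]{Zha10}, summed over the finite places with weights $\log N(v)$ and over the complex embeddings.

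We begin with the main application. Let $\mathcal L$ be a rigidified symmetric ample line bundle giving the principal polarization of the Jacobian $J$, and let $\hat{\mathcal L}$ be $\mathcal L$ with its canonical adelic metric. For $1\le r\le g$ and $m\in(\mathbb Z\setminus\{0\})^r$, let $Z_{m,\alpha}$ be the image of
$$f_{m,\alpha}\colon X^r\to J,\qquad (x_1,\dots,x_r)\mapsto\sum_{j}m_j(x_j-\alpha).$$
Its N\'eron--Tate height is
$h'_{\mathcal L}(Z_{m,\alpha})=\langle\hat{\mathcal L}^{r+1}|Z_{m,\alpha}\rangle/\bigl(d_K(r+1)\langle\mathcal L^r|Z_{m,\alpha}\rangle\bigr)$, where $d_K=[K:\mathbb Q]$.

\begin{Thm}[{\cite[Theorem~1.1]{Wil19}}]\label{height}
The height $h'_{\mathcal L}(Z_{m,\alpha})$ vanishes for $r=g$. For $r<g$ it equals $\frac{g-r}{2d_K}\bigl(a\hat\omega^2+b\varphi(X)+c\,h_{NT}(x_\alpha)\bigr)$, where
$$a=\frac{\sum_jm_j^2}{4(g-1)^2}-\frac{(2g+1)\sum_{j<k}m_jm_k}{6g(g-1)^2(g-2)},\quad
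b=\frac{\sum_{j<k}m_jm_k}{3g(g-1)(g-2)},\quad
c=\frac{\bigl(\sum_jm_j\bigr)^2}{g},$$
and the fractions containing $\sum_{j<k}$ are read as $0$ if $r=1$.
\end{Thm}

We turn to the general theorem, in which $r\ge1$ is arbitrary. It concerns the bundles
\begin{equation}\label{defD}
D_{jk}=p_{jk}^*\hat\Delta-p_j^*\hat\alpha-p_k^*\hat\alpha+\pi_r^*\hat\alpha^2\qquad(1\le j,k\le r)
\end{equation}
on $X^r$, which are called $\hat\Delta^\alpha_{jk}$ in \cite{Wil19}. The case $j=k$ is included, with $p_{jj}^*\hat\Delta=-p_j^*\hat\omega$.

By a \emph{configuration} on $\{1,\dots,r\}$ we mean a datum $\gamma=(v_0,v_1,\dots,v_n,v_{n+1};\rho)$ with $n\ge1$, where
\begin{itemize}
\item $v_1,\dots,v_n$ are distinct indices and $\rho$ is a permutation of the remaining ones;
\item the two \emph{ends} are $v_0=v_j$ and $v_{n+1}=v_k$ for some $1\le j,k\le n$.
\end{itemize}
The \emph{type} $\nu(\gamma)$ is $1$, $2$ or $3$ according as $j=k$, $j<k$ or $j>k$.

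\begin{Thm}[{\cite[Theorem~1.4]{Wil19}}]\label{main}
For $1\le l\le r+1$, let $(t_{l,j,k})_{j,k}$ be a symmetric rational $r\times r$ matrix, and put $\overline{\mathcal M}_l=\frac12\sum_{j,k=1}^rt_{l,j,k}D_{jk}$.
\begin{enumerate}[(a)]
\item We have
$$\langle\mathcal M_1,\dots,\mathcal M_r\rangle=\sum_{\tau\in\mathcal S_r}\sum_{\rho\in\mathcal S_r}(-g)^{|\rho|}\prod_{i=1}^rt_{\tau(i),i,\rho(i)}.$$
\item The number $\langle\overline{\mathcal M}_1,\dots,\overline{\mathcal M}_{r+1}\rangle$ equals
$$\frac{3gc_1+(2g+1)c_3}{24(g-1)}\hat\omega^2-\frac{c_3}{12}\varphi(X)+\frac{(g-1)(c_1+c_3-(g-1)c_2)}{2}h_{NT}(x_\alpha),$$
where, with $\gamma$ running over the configurations of type $\nu$,
$$c_\nu=\sum_{\tau\in\mathcal S_{r+1}}\sum_{\gamma}(-g)^{|\rho|}\,t_{\tau(r+1),v_0,v_1}\prod_{i=1}^nt_{\tau(v_i),v_i,v_{i+1}}\prod_{i\notin\{v_1,\dots,v_n\}}t_{\tau(i),i,\rho(i)}.$$
\end{enumerate}
\end{Thm}

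This differs from the statement in \cite{Wil19} only in notation. There a permutation is written as a partition together with a bijection $\sigma\colon\mathbb Z/|B|\to B$ for each block $B$, weighted by $1/|B|$ since $|B|$ bijections give the same cycle. The distinguished block $B'$ with its bijection is our list $v_i=\sigma(i)$, $1\le i\le|B'|$. The ends in $c_1$, $c_2$, $c_3$ are $(k,k)$, $(\sigma(j),\sigma(k))$, $(\sigma(k),\sigma(j))$, respectively.

The only earlier proof known to us is that of \cite[Sections~5 and~6]{Wil19}. It attaches a graph to each monomial in the $D_{jk}$, factors the intersection number over the connected components, and classifies the graphs which contribute. It then counts the graphs of each shape, with a case analysis of the symmetries caused by loops, multiple edges and short circles. None of these steps is needed here. After polarization, the theorem is an identity between two polynomials in the entries of one matrix. In both, the terms containing the index $r$ at most twice arise from the case $r-1$ by the same differential operator. For $r\ge3$ every monomial contains some index at most twice, so the identity follows by induction from three coefficients with $r\le2$. The recursion also gives Theorem~\ref{height} directly, whereas \cite[Section~7]{Wil19} interpolates in $g$ using hyperelliptic curves, a Northcott property and complete curves in moduli space. We do not revisit the lower bounds for $\hat\omega^2$ in \cite{Wil19}.

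The geometric input is not new. The normalization \eqref{defD} is due to Wilms, and Lemmas~\ref{pairing} and~\ref{numbers} below, which we prove in full, correspond to computations in \cite[Lemmas~5.3--5.5]{Wil19}. On the combinatorial side, the sum over $\rho$ in (a) is a polarized $\alpha$-permanent in the sense of Vere-Jones \cite{VJ97}, with parameter $-g$. Building permutations by inserting one index at a time is the Chinese restaurant construction of Dubins and Pitman \cite[Section~3.1]{Pit06}.

\subsubsection*{Outline}
Sections~\ref{secdeligne} and~\ref{secadm} contain the standard facts we use and the two geometric lemmas. The recursion is established in Section~\ref{secrec}. Theorems~\ref{main} and~\ref{height} are deduced in Sections~\ref{secmain} and~\ref{secheight}.

\subsubsection*{Terminology}
Metrized bundles are integrable adelic $\mathbb Q$-line bundles \cite{Zha95}, written additively. On $X^r$, a bracket with $r$ entries is the intersection number of the underlying bundles, and a bracket with $r+1$ entries is the arithmetic intersection number. Both are symmetric and multilinear. The maps $p_j$ and $p_{jk}$ send a point of $X^r$ to $x_j$ and $(x_j,x_k)$, and $\pi_r$ is the structure morphism. In $\pi_r^*\hat\alpha^2$, the symbol $\hat\alpha^2$ denotes the Deligne pairing on $\operatorname{Spec}K$. The symmetric group is $\mathcal S_r$, and $|\rho|$ is the number of cycles of $\rho$, fixed points included.

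\section{Deligne pairings}\label{secdeligne}
Let $r\ge2$, let $p\colon X^r\to X^{r-1}$ forget the last coordinate, and let $\deg_p$ be the degree on its fibres. The following facts can be found in \cite[Section~1.1]{Zha96} and \cite[Section~3]{dJo18}.

Two metrized bundles $A,B$ on $X^r$ have a Deligne pairing $\langle A,B\rangle_p$, which is a metrized bundle on $X^{r-1}$. The pairing is symmetric, bilinear and compatible with base change, and $\langle A,p^*N\rangle_p=\deg_p(A)N$. For $s\in\{r,r+1\}$ and metrized bundles $N_i$ on $X^{r-1}$ we have the projection formulas
\begin{align}
\langle p^*N_1,\dots,p^*N_{s-2},A,B\rangle&=\langle N_1,\dots,N_{s-2},\langle A,B\rangle_p\rangle,\label{proj2}\\
\langle p^*N_1,\dots,p^*N_{s-1},A\rangle&=\deg_p(A)\,\langle N_1,\dots,N_{s-1}\rangle.\label{proj1}
\end{align}

\section{Admissible metrics}\label{secadm}
We recall the defining properties of admissible metrics from \cite{Zha93}; see also \cite[Appendix~A]{Yua21}. At each place $v$ the analytic curve carries a canonical probability measure $\mu_v$. A metrized bundle on $X$ is admissible if its curvature at each $v$ is a multiple of $\mu_v$, as is the case for $\hat\omega$ and $\hat\alpha$. The bundle $\hat\Delta$ is symmetric, is admissible on the fibres of both projections, and restricts to $-\hat\omega$ on the diagonal. Its Green function satisfies $\int g_v(x,y)\,d\mu_v(y)=0$.

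For $j<r$, let $s_j$ be the section $x_r=x_j$ of $p$. If $A$ is admissible on the fibres of $p$, then
\begin{equation}\label{restrict}
\langle p_{jr}^*\hat\Delta,A\rangle_p=s_j^*A.
\end{equation}
Indeed, the underlying bundles are canonically isomorphic, and the logarithms of the two metrics differ by the fibre integral of $g_v(x_j,\cdot)$ against the curvature of $A$, which is zero. The invariant $\varphi(X)$ enters, as in \cite{Wil19}, only through the identity
\begin{equation}\label{phi}
\langle\hat\Delta,\hat\Delta,\hat\Delta\rangle=\hat\omega^2-\varphi(X)
\end{equation}
on $X^2$, see \cite[Proposition~7.1]{dJo18}.

Put $\bar\alpha=\hat\alpha-\frac12\pi_1^*\hat\alpha^2$ and $\alpha_j=p_j^*\bar\alpha$. Then the Deligne pairing of $\bar\alpha$ with itself is trivial, and $D_{jk}=p_{jk}^*\hat\Delta-\alpha_j-\alpha_k$ for all $j,k$.

\begin{Lem}\label{pairing}
For $j,k<r$ we have
$$\deg_pD_{rr}=-2g,\qquad\deg_pD_{jr}=0,\qquad\langle D_{jr},D_{kr}\rangle_p=D_{jk}.$$
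\end{Lem}
\begin{proof}
The two degrees are $-(2g-2)-2$ and $1-1$. Hence $\langle\alpha_j,D_{kr}\rangle_p=0$. By \eqref{restrict} we also have $\langle\alpha_r,D_{kr}\rangle_p=\alpha_k-\alpha_k-0=0$. Therefore
$\langle D_{jr},D_{kr}\rangle_p=\langle p_{jr}^*\hat\Delta,D_{kr}\rangle_p=s_j^*D_{kr}=D_{jk}$.
\end{proof}

We abbreviate $h=h_{NT}(x_\alpha)$ and write the expression in Theorem~\ref{main}(b) as $\kappa_1c_1+\kappa_2c_2+\kappa_3c_3$, so that
$$\kappa_1=\frac{g\,\hat\omega^2}{8(g-1)}+\frac{g-1}2h,\quad
\kappa_2=-\frac{(g-1)^2}2h,\quad
\kappa_3=\frac{(2g+1)\hat\omega^2}{24(g-1)}-\frac{\varphi(X)}{12}+\frac{g-1}2h.$$

\begin{Lem}\label{numbers}
On $X$ we have $\langle D_{11}^2\rangle=8\kappa_1$. On $X^2$ we have $\langle D_{11},D_{12},D_{22}\rangle=8\kappa_2$ and $\langle D_{12}^3\rangle=12\kappa_3$.
\end{Lem}
\begin{proof}
Let $u=\langle\hat\omega,\bar\alpha\rangle$. As $x_\alpha$ has degree $0$, we may compute $h$ with $\bar\alpha$ in place of $\hat\alpha$, which gives $u=\frac{\hat\omega^2}{4(g-1)}+(g-1)h$. Since $D_{11}=-\hat\omega-2\bar\alpha$ on $X$, we get
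$$\langle D_{11}^2\rangle=\hat\omega^2+4u=8\kappa_1.$$
On $X^2$ we use \eqref{proj2}, \eqref{proj1}, \eqref{restrict} and the symmetry of the two factors. First,
$$\langle D_{11},D_{12},D_{22}\rangle=\langle D_{11},\hat\Delta,D_{22}\rangle-2\langle D_{11},\alpha_1,D_{22}\rangle=(\hat\omega^2+4u)-4gu=8\kappa_2.$$
Secondly, $\langle\alpha_1,\hat\Delta,\hat\Delta\rangle=-u$, whereas $\langle\alpha_1,\alpha_j,\hat\Delta\rangle$ and $\langle\alpha_1,\alpha_1,\alpha_j\rangle$ are multiples of $\langle\bar\alpha,\bar\alpha\rangle=0$. Expanding the cube and using \eqref{phi}, we find
\[\langle D_{12}^3\rangle=\hat\omega^2-\varphi(X)+6u=12\kappa_3.\qedhere\]
\end{proof}

\section{Intersection numbers and polynomials}\label{secrec}
Let $t_{jk}=t_{kj}$ be indeterminates, and consider the formal combination $M=\frac12\sum_{j,k=1}^rt_{jk}D_{jk}$. For $e\in\{0,1\}$, multilinearity defines a polynomial
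$$F_{r,e}=\frac{\langle M^{r+e}\rangle}{(r+e)!}.$$
We give weights to permutations and configurations by
$$w(\rho)=(-g)^{|\rho|}\prod_it_{i\rho(i)},\qquad w(\gamma)=w(\rho)\prod_{i=0}^nt_{v_iv_{i+1}},$$
and, summing over those on $\{1,\dots,r\}$, we put
$$G_{r,0}=\sum_\rho w(\rho),\qquad G_{r,1}=\sum_\gamma\kappa_{\nu(\gamma)}w(\gamma).$$
Both $F_{r,e}$ and $G_{r,e}$ are homogeneous of degree $r+e$ and invariant under permutations of the indices.

The \emph{order at $i$} of a monomial is the number of times $i$ occurs as a subscript in it, so that $t_{ii}$ has order $2$ at $i$. Let $[\,\cdot\,]$ extract the terms of order at most $2$ at $r$. Let $\delta$ be the derivation on polynomials in the $t_{jk}$, $j,k<r$, given by
$$\delta t_{jk}=t_{jr}t_{rk}.$$

\begin{Pro}\label{recursion}
For $r\ge2$ and $e\in\{0,1\}$ we have
$$[F_{r,e}]=(\delta-gt_{rr})F_{r-1,e}\qquad\text{and}\qquad[G_{r,e}]=(\delta-gt_{rr})G_{r-1,e}.$$
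\end{Pro}
\begin{proof}
Write $M=p^*N+A+B$, where $N$ is the analogue of $M$ on $X^{r-1}$, $A=\sum_{j<r}t_{jr}D_{jr}$ and $B=\frac12t_{rr}D_{rr}$. The three summands have order $0$, $1$ and $2$ at $r$. Thus, with $s=r+e$,
$$[F_{r,e}]=\frac{\langle(p^*N)^s\rangle}{s!}+\frac{\langle(p^*N)^{s-1},A+B\rangle}{(s-1)!}+\frac{\langle(p^*N)^{s-2},A,A\rangle}{2\,(s-2)!}.$$
Lemma~\ref{pairing} gives $\deg_p(A+B)=-gt_{rr}$ and $\frac12\langle A,A\rangle_p=\frac12\sum_{j,k<r}t_{jr}t_{rk}D_{jk}=\delta N$. By \eqref{proj1} the first term is $0$ and the second is $-gt_{rr}F_{r-1,e}$. By \eqref{proj2} the third is $\langle N^{s-2},\delta N\rangle/(s-2)!=\delta F_{r-1,e}$.

Now consider $G_{r,e}$. The order at $r$ is $2$ for the weight of a permutation, and it is $2$ plus the number of ends equal to $r$ for the weight of a configuration. So $[G_{r,e}]$ is the sum over all permutations if $e=0$, and over the configurations in which $r$ is not an end if $e=1$. Deleting $r$ from its cycle, or from the list $v_1,\dots,v_n$, leaves a permutation, or a configuration of the same type, on $\{1,\dots,r-1\}$. Conversely, the ways of inserting $r$ into such an object are the following.
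\begin{itemize}
\item Make $r$ a fixed point of $\rho$. This multiplies the weight by $-gt_{rr}$.
\item Put $r$ between some $i$ and $\rho(i)$, or between $v_i$ and $v_{i+1}$ for some $0\le i\le n$. There is exactly one such place for each factor $t_{jk}$ of the weight, and the insertion replaces that factor by $t_{jr}t_{rk}$.
\end{itemize}
By the Leibniz rule, the new weights add up to $\delta-gt_{rr}$ applied to the old one.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}
In both (a) and (b), the two sides are symmetric multilinear functions of the matrices $(t_{l,j,k})_{j,k}$. By polarization we may assume that all these matrices are equal. The theorem then states that $F_{r,e}=G_{r,e}$ for $e=0,1$, which we prove by induction on $r$.

For $r=1$ we have $F_{1,0}=-gt_{11}=G_{1,0}$, and $F_{1,1}=\frac18\langle D_{11}^2\rangle t_{11}^2=\kappa_1t_{11}^2=G_{1,1}$ by Lemma~\ref{numbers}.

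Let $r\ge2$. Proposition~\ref{recursion} and the induction hypothesis give $[F_{r,e}-G_{r,e}]=0$. By symmetry, a monomial occurring in $F_{r,e}-G_{r,e}$ has order at least $3$ at every index. Its orders add up to $2(r+e)$, so
$$3r\le2(r+e).$$
This forces $r=2$ and $e=1$, and the monomial must be $t_{11}t_{12}t_{22}$ or $t_{12}^3$. In $F_{2,1}$ these have the coefficients
$$\tfrac14\langle D_{11},D_{12},D_{22}\rangle=2\kappa_2\qquad\text{and}\qquad\tfrac16\langle D_{12}^3\rangle=2\kappa_3.$$
In $G_{2,1}$ the first comes from the two configurations $(1,1,2,2)$ and $(2,2,1,1)$, which have type $2$. The second comes from $(2,1,2,1)$ and $(1,2,1,2)$, which have type $3$. The coefficients agree, so $F_{r,e}=G_{r,e}$. \qed

\section{Proof of Theorem \ref{height}}\label{secheight}
By \cite[Equation~(6.1)]{dJo18} we have, with $d=\sum_jm_j$,
$$f_{m,\alpha}^*\hat{\mathcal L}=\frac12\sum_jm_j^2\,p_j^*\hat\omega-\sum_{j<k}m_jm_k\,p_{jk}^*\hat\Delta+d\sum_jm_j\,p_j^*\hat\alpha-\frac{d^2}2\pi_r^*\hat\alpha^2.$$
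This is the value of $M$ at $t_{jk}=-m_jm_k$. For these values, $-gt_{ii}=gm_i^2$ and $t_{ji}t_{ik}=-m_i^2t_{jk}$. So if a weight has $s$ factors $t_{jk}$, then summing over all insertions of a new index $i$, as in the proof of Proposition~\ref{recursion}, multiplies it by $(g-s)m_i^2$. Write $(x)_n=x(x-1)\cdots(x-n+1)$. Starting from the empty permutation, we obtain
$$G_{r,0}=(g)_r\prod_im_i^2.$$
Each configuration arises in exactly one way from a configuration on the set of its ends, by inserting the other indices in increasing order. The possible starting points are $(j,j,j)$, with type $1$, two factors and weight $m_j^4$, and, for $j\ne k$, the configurations $(j,j,k,k)$ and $(k,j,k,j)$, with types $2$ and $3$, three factors and weight $-m_j^3m_k^3$. Hence
$$G_{r,1}=\Bigl(\kappa_1(g-2)_{r-1}\sum_jm_j^2-2(\kappa_2+\kappa_3)(g-3)_{r-2}\sum_{j<k}m_jm_k\Bigr)\prod_im_i^2,$$
where the second term is absent for $r=1$.

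Since $r\le g$, we have $F_{r,0}=G_{r,0}\ne0$, so $f_{m,\alpha}$ is generically finite onto its image. If $r=g$, then $Z_{m,\alpha}=J$. Its height vanishes, because $[2]$ has degree $4^g$ and $[2]^*\hat{\mathcal L}=4\hat{\mathcal L}$. If $r<g$, the projection formula for $f_{m,\alpha}$ \cite[Proposition~3.1]{dJo18} and Theorem~\ref{main} give
$$d_K\,h'_{\mathcal L}(Z_{m,\alpha})=\frac{G_{r,1}}{G_{r,0}}=\frac{g-r}{g(g-1)}\Bigl(\kappa_1\sum_jm_j^2-\frac{2(\kappa_2+\kappa_3)}{g-2}\sum_{j<k}m_jm_k\Bigr).$$
Substituting the values of $\kappa_1,\kappa_2,\kappa_3$ yields the stated $a$, $b$ and $c$. \qed

\end{document}
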